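\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\m{M_\Gamma}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\I{\mathcal I}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\ff{\mathfrak f}
\def\Tor{\mathrm{Tor}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Uniformizing the discreteness locus for the modular mating family of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bullett, Lomonaco, Lobato do Nascimento, Suarez Navarro and Ratis Laude have constructed an analytic map $\Psi$ of Douady--Hubbard type, from the complement of the modular Mandelbrot set $\m$ in the Klein combination locus $\K$ to the hyperbolic plane. We determine $\K\setminus\m$ and $\Psi$ in terms of the modular functions $j$ and $\lambda$. This settles their conjecture on the global structure of $\K$. The locus is a punctured disc, and after one cut $\Psi$ is single-valued and locally conformal, but $\Psi$ is not injective. It takes every non-torsion value infinitely often, and $\partial\K$ is its natural boundary. We also show that infinitely many parameter rays land on $\partial\K$ at discrete correspondences with backwards critical $2$-relations, and that $\partial\K$ contains no backwards critical $3$-relation.
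\end{abstract}

\section{Introduction}

Bullett and Penrose \cite{BP} found matings of quadratic maps with the modular group $\Gamma=PSL(2,\Z)$ among the correspondences $\F_a:z\to w$ given by
$$\left(\frac{az+1}{z+1}\right)^2+\left(\frac{az+1}{z+1}\right)\left(\frac{aw-1}{w-1}\right)+\left(\frac{aw-1}{w-1}\right)^2=3.$$
For $a$ in the {\it Klein combination locus} $\K$ the sphere splits into a regular set and a limit set. The parameters with connected limit set form the {\it modular Mandelbrot set} $\m$. Bullett and Lomonaco \cite{BL1,BL3} showed that all of these are matings, and that $\m$ is homeomorphic to the Mandelbrot set $M$.

Our starting point is the study of $\K\setminus\m$ in \cite{T}. Its authors define $\Psi(a)\in\HH$ to be the position of the critical value of $\F_a$ in a partial B\"ottcher coordinate, and they prove that every branch of $\Psi$ is analytic (\cite{T}, Theorem 5.1). Put $\K^{cut}=\K\setminus(-1,1)$. Their Conjecture 7.2 asserts that
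\begin{enumerate}
\item $\K$ is connected;
\item $\K^{cut}\setminus\m$ is simply connected;
\item $\Psi$ has a unique extension to $\K^{cut}\setminus\m$;
\item this extension is injective.
\end{enumerate}
This would be the exact counterpart of the uniformization of $\widehat\C\setminus M$ by Douady and Hubbard \cite{DH}.

We prove (1), (2) and (3), disprove (4), and give the uniformization which replaces it. The set $\K\setminus\m$ is the disjoint union of two parts. The {\it inner part} is mapped conformally by $\Psi$ onto $\{z\in\HH:\Re z\le0\}$. The {\it outer part} is a conformal image $\alpha(\O/4\Z)$, where $\O$ is the upper half-plane with the half-discs on the intervals $[4k-1,4k]$ and $[4k,4k+1]$ removed. On the outer part
$$j\big(\Psi(\alpha(\tau))\big)=\lambda(\tau),$$
where $j$ is Klein's function, normalized by $j(i)=1$, and $\lambda$ is Legendre's.

Both parts have precedents. Lee, Lyubich, Makarov and Mukherjee (\cite{LLMM}, Theorem 7.1) uniformize the escape locus of the antiholomorphic version of the family by the position of the critical value. There the fundamental domain of the involution is a round disc. Here it may be bounded by a curve in any of infinitely many isotopy classes, and this is why injectivity fails. The outer part resembles the Riley slice, which is a quotient of the Teichm\"uller space of the four-punctured sphere \cite{KS,EMS}. Describing an escape locus by mapping classes goes back to Goldberg and Keen \cite{GK}, and our classification of curves by slope is in the spirit of Lee and Sakuma \cite{LS}.

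In Section \ref{cover} we move the critical value by a quasiconformal surgery of a familiar kind (see \cite{BF}). This shows that $j\circ\Psi$ is analytic and, away from the critical relations, a {\it covering} of $\C\setminus\{0,1\}$ (Proposition \ref{covering}). In Section \ref{inner} we identify the inner part and prove that $\K$ is connected. In Section \ref{outer} we identify the outer part and obtain the uniformization (Theorem \ref{unif}). Section \ref{global} deduces the answers to Conjecture 7.2 and to the first question in Section 7.3 of \cite{T} (Theorem \ref{main}). It also corrects Proposition 4.8 of \cite{T}.

Section \ref{boundary} concerns $\partial\K$. We show that it contains no backwards critical $3$-relation (Corollary \ref{no3}), which answers the question in Remark 7.1 of \cite{T}, and that it is a natural boundary for $\Psi$ (Theorem \ref{natural}). We then prove that the ray of slope $p/q$ lands, at a discrete correspondence with a backwards critical $2$-relation, whenever $p$ is even and $1<|p/q|\le2$ (Theorem \ref{landing}). This constructs the parameters $a_n$ predicted by Conjecture 7.1 of \cite{T}; the cases $n=1,2$ were treated in \cite{T} and \cite{BC}. We prove only part of that conjecture, and Section \ref{open} says what remains.

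\section{Preliminaries and notation}\label{prelim}

Let $\sigma(z)=-1/z$, $\rho(z)=-1/(z+1)$, $\omega=(-1+i\sqrt3)/2$ and $\omega'=\omega+1$. The torsion points of $\HH$ form the set $\Tor=j^{-1}\{0,1\}$, with $j(\omega)=0$ and $j(i)=1$. We write $\HH_-=\{z\in\HH:\Re z\le0\}$.

\subsection{Klein curves}

In the coordinate $Z=(az+1)/(z+1)$ we have $\F_a=J\circ Cov_0^Q$. Here $J=J_a$ is the M\"obius involution fixing $1$ and $a$, the polynomial $Q$ is $Z^3-3Z$, and $Cov_0^Q$ sends $Z$ to the other two points of its $Q$-fibre. Note that $Q^{-1}(2)=\{-1,2\}$ and $Q^{-1}(-2)=\{1,-2\}$, where $\pm1$ are critical. The critical value of $\F_a$ is $v_a=J(2)$.

The branch $g_a$ of $\F_a$ fixing $1$ is parabolic. For $a\neq7$ it has one attracting and one repelling direction, which span the {\it parabolic axis}; for $a=7$ it has three of each (\cite{BL1}, Proposition 3.6). The locus $\K$ consists of those $a\in\C\setminus\{1,7\}$ for which $J$ and $Cov^Q$ have fundamental domains $\Delta_J,\Delta_Q$ with union $\widehat\C\setminus\{1\}$, bounded by piecewise smooth Jordan curves transverse to this axis. We include the root $7$ in $\m$. By \cite{BL1,BL2,BL3}, the disc $\mathcal D=\D(4,3)$ lies in $\K$, and $\m$ is a full compact subset of $\mathcal D\cup\{7\}$.

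\begin{defi}
A {\it Klein curve} for $a\notin\{1,7\}$ is a $J$-invariant, piecewise $C^1$ Jordan curve $C\subset\C\setminus\{-1\}$ through $1$ and $a$, transverse to the parabolic axis, on which $Q$ is injective. Its bounded and unbounded sides are denoted $D$ and $E$.
\end{defi}

The involution $J$ exchanges $D$ and $E$. By the argument principle $Q$ is injective on $\overline D$.

\begin{lemma}
A parameter lies in $\K$ if and only if it has a Klein curve.
\end{lemma}

\begin{proof}
If $a\in\K$, take $C=\partial\Delta_J$. Conversely, join $-2$ to $\infty$ by a piecewise smooth arc which avoids $2$ and meets $Q(\overline D)$ only at $-2$. Its two lifts at $1$ form a Jordan curve, and the side $\Delta_Q$ containing $Z=2$ is a fundamental domain for $Cov^Q$. If $2\in\overline D$ then $D\subset\Delta_Q$. Otherwise two components of $Q^{-1}(Q(D))$ touch at $1$, on opposite sides of the Jordan curve. Adding to the arc one turn around $Q(\overline D)$ exchanges their sides, so again we may arrange that $D\subset\Delta_Q$. Take $\Delta_J=E$.
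\end{proof}

In particular $-1\notin\K$. For real $a$ with $0<|a-1|<2$, the circle with diameter $[1,a]$ is a Klein curve. Indeed, distinct points $1+\zeta$ and $1+\zeta'$ have the same image under $Q$ only if $3(\zeta+\zeta')+\zeta^2+\zeta\zeta'+\zeta'^2=0$. This is impossible when $\Re\zeta=|\zeta|^2/(a-1)$ and likewise for $\zeta'$.

\subsection{The regular set and the orbit space}

Given a Klein curve, put
$$T=\widehat\C\setminus(Q(D)\cup\{-2\}),\qquad A=Q^{-1}(T),\qquad D^*=Q^{-1}(Q(D))\setminus D.$$
The map $f=J\circ(Q|_{\overline D})^{-1}\circ Q:\overline{D^*}\to\overline E$ is the two-to-one branch of $\F_a$. The {\it level} of $Z\in\overline E$ is the least $n\ge0$ with $f^n(Z)\in A$, if there is one. The level of $Z\in D$ is that of $J(Z)$. We use the following standard facts (\cite{BL1}, Section 3; \cite{T}, Section 2).

\begin{enumerate}
\item[(a)] The regular set $\Omega_a$ consists of the points which have a level. It does not depend on $C$, and $a\notin\m$ if and only if $2\in\Omega_a$. Non-trivial reduced words in $J$ and $Cov_0^Q$ have no fixed points in $\Omega_a$ outside the grand orbits of $a$, $\infty$ and $-1$.
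\item[(b)] Gluing $Q(Z)$ to $Q(JZ)$ for $Z\in C\setminus\{1\}$ turns $T$ into a copy of $\C$. Composing with $Q$ on $A$ and extending by invariance gives a holomorphic map $\pi=\pi_a:\Omega_a\to\C$ whose fibres are the grand orbits. We normalize by $\pi(\infty)=0$ and $\pi(a)=1$.
\item[(c)] For large $R$, the ends of $C\setminus\{1\}$ lie in two components of $\pi^{-1}\{|w|>R\}$, the {\it sepals} of the parabolic point. On a sepal $\pi$ is the quotient by $g_a$, and a lift of $\pi$ through $j$ is asymptotic, up to sign, to a Fatou coordinate.
\end{enumerate}

For $a\in\K\setminus\m$ define
$$x(a)=\pi_a(v_a)=\pi_a(2)=\pi_a(-1).$$
The {\it canonical maps} of \cite{T} are the continuous solutions of $j\circ\psi=x$. The critical relations in $\K$ form the set $CR=x^{-1}\{0,1\}$, and we put $X=\K\setminus(\m\cup CR)$. By (b), $\pi_a$ is a branched covering which is unbranched outside $\{0,1,x(a)\}$.

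\subsection{Klein arcs}

The image $\gamma=\pi(C\setminus\{1\})$ is a simple arc from $1$ to $\infty$ in $\C\setminus\{0\}$, which we call a {\it Klein arc}. It determines $C$, as the closure of its two lifts from $a$. After a small perturbation of $C$ we may assume that $x(a)\notin\gamma\setminus\{1\}$.

\begin{lemma}\label{isotopy}
Let $\gamma$ be a Klein arc with $x(a)\notin\gamma\setminus\{1\}$. Let $\gamma_1$ be an arc, piecewise $C^1$ in $\widehat\C$, which is isotopic to $\gamma$ in $\C\setminus\{0,1,x(a)\}$. Then $\gamma_1$ is a Klein arc. The point $2$ lies in $\overline D$ for both arcs or for neither.
\end{lemma}

\begin{proof}
Lifting the isotopy gives a lift $\ell$ of $\gamma_1$ from $a$ into a sepal. By (c), $\ell$ tends to $1$ transversally to the parabolic axis. Since $\pi$ is injective on $\ell$, the set $\ell\cup J(\ell)\cup\{1\}$ is a Jordan curve, and it avoids $\infty$ and $-1$. If $Q$ identified two of its points, they would have the form $Z,J(Z)$, with $Z\in D$ say. Then $J(Z)$ would be a fixed point of $f$ and would have no level, a contradiction. Finally, the lifted curves never cross the point $2$.
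\end{proof}

We write $\gamma_*=[1,\infty)=j(i\R_+)$. By symmetry, this is the arc of any Klein circle with real diameter $[1,a]$.

\subsection{Tiles when $2\notin\overline D$}\label{tiles}

Suppose that $2\notin\overline D$. Then $Q^{-1}(Q(\overline D))$ consists of three discs, with boundaries $C$, $C'$ and $C''$. Here $C'$ touches $C$ at $1$, and $C''$ passes through $-2$. The map $f$ is unbranched, so $\Omega_a$ is a union of conformal copies of $A$, glued along their three sides in the pattern of a tree. We call these copies {\it tiles}. The side of a tile corresponding to $C$ is its {\it entrance}; the other two sides lead to the entrances of tiles of the next level.

When a path runs along $\partial T$ and skirts the missing point $-2$, its lifts to $A$ change from $C$ to $C'$, change from $C'$ to $C$, and stay on $C''$. Let $\delta$ be a simple arc in $T\setminus\{\infty\}$ from $Q(a)$ to $2$, which we also regard as an arc from $1$ to $x(a)$. One of its three lifts ends at $2$, and the other two end at $-1$. The first does not start on $C''$, because the monodromy of $Q$ around $\infty$ is a $3$-cycle. We call $\delta$ {\it direct} if its lift from $a$ ends at $2$. Thus a Dehn twist along $\partial T$ exchanges direct and non-direct arcs.

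\section{Moving the critical value}\label{cover}

\begin{lemma}\label{surgery}
Let $a\in\K\setminus\m$ have a Klein curve $C$ with arc $\gamma$. Let $B\Subset\HH$ be a disc, and let $\beta:B\to\Omega_a$ be a conformal embedding with $\pi\circ\beta=j$ and $v_a\in\beta(B)$. Suppose that $Q$ is injective on $V=J(\beta(B))$, and put $U=Q^{-1}(Q(V))\setminus V$. Suppose also that $\overline U\cap\overline D=\emptyset$, and that no point of $\beta(B)$ lies in $U$ or has an $f$-iterate in $U$.

Then there are a holomorphic map $s:B\to\K\setminus\m$ with $s(\beta^{-1}(v_a))=a$, and quasiconformal homeomorphisms $G_z$ of $\widehat\C$, such that:
\begin{enumerate}
\item[(i)] $G_z(C)$ is a Klein curve for $s(z)$ with arc $\gamma$;
\item[(ii)] $G_z$ conjugates $J$ to $J_{s(z)}$, and outside $U$ it conjugates $f$ to the corresponding map for $s(z)$;
\item[(iii)] $\pi_{s(z)}\circ G_z=\pi_a$ at all points of $\Omega_a\cap\overline E$ whose $f$-orbits avoid $U$, and at their images under $J$;
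\item[(iv)] $G_z(\beta(z))=v_{s(z)}$, so that $x(s(z))=j(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|t|<1$ the map $w\mapsto w+t(1-|w|)$ is a quasiconformal homeomorphism of $\overline\D$ fixing the boundary pointwise. Transport these maps to $Q(V)$ by a Riemann map centred at $2$. This gives maps $\chi_z$ with $\chi_z(2)=Q(J\beta(z))$, whose Beltrami coefficients are holomorphic in $z$. Let $Q_z=\chi_z\circ Q$ on $U$, and $Q_z=Q$ elsewhere.

Let $\mu_z$ be the Beltrami coefficient of $Q_z$ on $U$, and its pull-back by $f^k$ on $f^{-k}(U)$ for $k\geq1$. These sets are disjoint, because $f$ maps $U\cap\overline{D^*}$ into $\beta(B)$. Put $\mu_z=0$ on the rest of $\overline E$, and extend to $D$ by $J$-invariance. Then $\mu_z$ is holomorphic in $z$, has norm less than $1$, and vanishes on $V$. Let $\nu_z$ be the push-forward of $\mu_z|_D$ by $Q$, extended by zero. It vanishes on $Q(V)$. Checking on $D$, $U$, $A\setminus U$ and $D^*\setminus U$ in turn gives $Q_z^*\nu_z=\mu_z$.

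Let $G_z$ be the solution of the Beltrami equation for $\mu_z$ which fixes $\pm1$ and $\infty$. It depends holomorphically on $z$ \cite{AB}. If $H_z$ is a solution for $\nu_z$ fixing $\infty$, then $H_z\circ Q_z\circ G_z^{-1}$ is a cubic polynomial with critical points $\pm1$. We normalize $H_z$ so that this polynomial is $Q$. Also $G_z\circ J\circ G_z^{-1}=J_{s(z)}$, where $s(z)=G_z(a)$. This gives (ii).

The map $G_z$ conjugates $g_a$ to $g_{s(z)}$, so $s(z)\ne7$. It is conformal near $C\setminus\{1\}$ and on the sepals, where in Fatou coordinates it is asymptotic to a translation. Hence $G_z(C)$ is a Klein curve. The map $H_z$ is conformal on $T$ and respects the gluing, so it induces the identity of $\C$. This gives (i) and (iii). Finally $H_z$ sends the critical value $\chi_z(2)$ of $Q_z$ to $2$. Hence $G_z(J\beta(z))=2$, which is (iv).
\end{proof}

\begin{prop}\label{covering}
The set $X$ is open, and $x:X\to\C\setminus\{0,1\}$ is a holomorphic covering map.

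Let $a_t$ be a path in $X$, and let $\gamma_t$ be an isotopy of arcs as in Lemma \ref{isotopy}, with $x(a_t)\notin\gamma_t$. If $\gamma_t$ is a Klein arc for $a_t$ for one $t$, then it is so for all $t$. Whether $2\in D$ is independent of $t$. If $2\notin\overline D$, so is the directness of an arc from $1$ to $x(a_t)$ which varies continuously in the complement of $\gamma_t$.
\end{prop}

\begin{proof}
Let $B$ be a disc such that $j$ is injective on $\overline B$ and $\overline B\cap\Tor=\emptyset$. Let $a$ be any parameter with $x(a)\in j(B)$. By Lemma \ref{isotopy} it has a Klein arc disjoint from $j(\overline B)$, so each component of $\pi^{-1}(j(B))$ lies in a single level. Let $V\ni2$ and $U\ni-1$ be the two distinguished components.

If $2\notin\overline D$, then $U,V\subset A$ and $Q$ is injective on $V$. Moreover $J(V)\subset D$, so its points have no $f$-iterates. If $2\in D$, then $V\subset D$, and $U=f^{-1}(J(V))$ has level one more than $J(V)$. So the forward images of $J(V)$ miss $U$, and $f$ is conformal on them. In both cases $\pi:J(V)\to j(B)$ is conformal, and Lemma \ref{surgery} applies.

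We obtain a holomorphic section of $x$ over the whole of $j(B)$, passing through $a$. Being injective, it has open image. Hence $X$ is open, $x$ is locally biholomorphic, and $j(B)$ is evenly covered.

The other assertions are local in $t$. They follow from Lemma \ref{isotopy} and Lemma \ref{surgery}, with $j(\overline B)$ chosen disjoint from $\gamma_t$. For directness, note that $G_z$ carries $V$ and $U$ to the distinguished components for $s(z)$.
\end{proof}

\section{The inner part of $\K\setminus\m$}\label{inner}

\subsection{The canonical map on the inner part}

\begin{defi}
The {\it inner part} $\I$ is the set of $a\in\K\setminus\m$ for which $\gamma_*$ is a Klein arc and $2\in\overline D$.
\end{defi}

We have $CR\subset\I$. Indeed, if $x(a)\in\{0,1\}$ then all arcs from $1$ to $\infty$ are isotopic, so $\gamma_*$ is a Klein arc. If $2\notin\overline D$, then $2$ is an interior point of $T\setminus\{\infty\}$, so $x(a)\notin\{0,1\}$.

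Let $\T$ be the ideal triangle with vertices $-1,0,\infty$. Define $\ff(z)=z+1$ for $\Re z\le-1$, and $\ff(z)=z/(z+1)$ for $|z+\frac12|\le\frac12$. Each branch maps onto $\HH_-$. The sets $\T_n=\bigcup_{k\le n}\ff^{-k}(\T)$ are unions of Farey triangles which exhaust $\HH_-$.

Let $a\in\I$. On the interiors of $A$ and $\T$ respectively, $\pi$ and $j$ are triple covers of $\C\setminus\gamma_*$ branched only over $0$. So there is a unique $\beta_a:\T\to A$, conformal inside, with $\pi\circ\beta_a=j$ and $\beta_a(i\R_+)=C\setminus\{1\}$. Extend it to $\sigma\T$ by $\beta_a\circ\sigma=J\circ\beta_a$.

We extend further by means of $f\circ\beta_a=\beta_a\circ\ff$. Suppose that $\beta_a$ is defined and injective on a simply connected set $Y\subset\HH_-$ containing $i\R_+$, and that $v_a\notin\beta_a(Y)$. Then the two branches of $f^{-1}$ extend it injectively to $\T\cup\ff^{-1}(Y)$. In particular $\beta_a$ is defined on $\T_n$, where $n$ is the level of $v_a$. We put
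$$\Psi(a)=\beta_a^{-1}(v_a)\in\HH_-.$$
The map $\beta_a$ is the inverse of the partial B\"ottcher map of \cite{T}. For $a\in(2,4)$ the standard circle used there has arc $\gamma_*$, so the two definitions of $\Psi(a)$ agree.

\begin{prop}\label{innerprop}
The map $\Psi:\I\to\HH_-$ is a bijection. Its inverse $s$ extends to a locally injective holomorphic map from a neighbourhood of $\HH_-$ in $\HH$ to $\K\setminus\m$, with $x\circ s=j$ and $s(i)=2$.
\end{prop}

\begin{proof}
Fix $z_0\in\HH_-$. Let $B$ be a small disc about $z_0$, such that $\overline B$ meets no Farey edge missing $z_0$, and every element of $\Gamma$ either fixes $z_0$ or moves $\overline B$ off itself. We check the hypotheses of Lemma \ref{surgery} for every $a\in\I$ with $\Psi(a)\in B$.

Suppose first that $\Re z_0<0$, and let $N$ be least such that $B\subset\T_N$. Compositions of branches of $\ff$ have no fixed points in $\HH$, so the forward images of $B$ miss $\overline B$. Thus $\beta_a$ extends to the forward invariant set $\T_N\setminus\ff^{-1}(\overline B)$, which contains $B$. The image of this set misses $U=f^{-1}(\beta_a(B))$. Also $V\subset D$ and $\overline U\subset D^*$, so the hypotheses hold.

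Suppose next that $\Re z_0=0$. Then $B\subset\T\cup\sigma\T$ and $V=\beta_a(\sigma B)$. The map $Q$ is injective on $V$, because it is injective on $\overline D$ and $\sigma B$ misses its images under $\rho^{\pm1}$. The set $U$ lies in $D^*\cup\beta_a(\T\cap\rho^{\pm1}\sigma B)$, away from $\overline D$ and from $\beta_a(B)$. Points of $\beta_a(B)$ have no $f$-iterates. Again the hypotheses hold.

Lemma \ref{surgery} now gives a map $s$ on $B$, and shows that $G_z\circ\beta_a$ is the map $\beta_{s(z)}$. Hence $s(z)\in\I$ exactly when $z\in\HH_-$, and then $\Psi(s(z))=z$. It follows that $s$ is injective near $z_0$, and that $\Psi:\I\to\HH_-$ is a covering map. Since $\HH_-$ is simply connected, each component of $\I$ is mapped bijectively. Finally $\Psi(a)=i$ means $v_a=a$, that is $a=2$, and $2\in\I$. So there is exactly one component.
\end{proof}

\subsection{Connectedness}

Let $a\in(-1,1)\cup(1,2)$, and use the circle with diameter $[1,a]$. Then $2\notin\overline D$ and the Klein arc is $\gamma_*$. The real segment $[Q(a),+\infty]\subset T$ projects to $[0,1]$, so $x(a)\in(0,1)$. The arc $[x(a),1]$ is direct if $a>1$, and is not direct if $a<1$.

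\begin{lemma}\label{edge}
Suppose that $\gamma_*$ is a Klein arc for $a$, that $2\notin\overline D$, that $x(a)\in(0,1)$, and that $[x(a),1]$ is direct. Then $a\in(1,2)$. The map $x:(1,2)\to(0,1)$ is an increasing bijection, and near $a=2$ the interval $(1,2)$ is the image under $s$ of the unit circle to the right of $i$.
\end{lemma}

\begin{proof}
By Proposition \ref{covering}, the parameters in question form a union of lifts of $(0,1)$. Follow any one of them until $x(a)\in j(B)$, where $B$ is a small disc about $i$. Let $V$ be the component of $\pi^{-1}(j(B))$ containing $a$. The set $V\cap A$ is a component of the $Q$-preimage of a half-disc neighbourhood of $Q(a)$ in $T$, and by directness it contains $2$. So $Q$ is injective on $V\cap A$, and hence on $V$.

Thus $\pi|_V$ lifts to a conformal map $\beta:B\to V$ taking the left half-disc to $V\cap A$. Lemma \ref{surgery} applies, as in the second case of the last proof. The resulting map inverts $\Psi$ on the left half-disc, so it is $s$. Therefore $a=s(z)$, where $z\in B$ is the point with $|z|=1$, $\Re z>0$ and $j(z)=x(a)$.

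So there is only one lift, and it tends to $2$ as $x\to1$. It contains $(1,2)$, which is closed in $X$, so it equals $(1,2)$.
\end{proof}

\begin{prop}\label{conn}
The sets $X$, $\K\setminus\m$ and $\K$ are open and connected.
\end{prop}

\begin{proof}
Let $a\in X$ have a smooth Klein arc $\gamma$ avoiding $x(a)$. Choose an isotopy of $\widehat\C$ fixing $0,1,\infty$ which takes $\gamma$ to $\gamma_*$, and lift the track of $x(a)$ to $X$. By Proposition \ref{covering} we may thus assume that $\gamma=\gamma_*$.

If $2\in D$, then $a$ lies in the connected set $s(\HH_-\setminus\Tor)$, which is joined to $(1,2)$ in $X$. Otherwise move $x(a)$ to $(0,1)$ within $\C\setminus(\gamma_*\cup\{0\})$. One more turn around $0$ acts on arcs as a Dehn twist along $\partial T$. So we can make $[x(a),1]$ direct, and then $a\in(1,2)$ by Lemma \ref{edge}.

Thus $X$ is connected. By Proposition \ref{innerprop}, each point of $CR$ has a punctured neighbourhood in $X$. Finally, $\m\setminus\{7\}$ lies in the open disc $\mathcal D\subset\K$, which meets $X$.
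\end{proof}

\section{The outer part of $\K\setminus\m$}\label{outer}

\subsection{Slopes}

The modular function $\lambda:\HH\to\C\setminus\{0,1\}$ is a universal covering with group $\Gamma(2)$. At the cusps $\infty,0,1$ it tends to $0,1,\infty$ respectively. Let
$$\alpha:\HH\to X,\qquad x\circ\alpha=\lambda,$$
be its lift with $\alpha(i\R_+)=(1,2)$. By Propositions \ref{covering} and \ref{conn}, $\alpha$ is a universal covering. Its deck group $\mathcal G$ is a subgroup of $\Gamma(2)$.

Let $\wp$ be the Weierstrass function of $\Z+\tau\Z$. For $(\xi,\eta)\in\R^2$ put
$$\Theta_\tau(\xi,\eta)=\frac{\wp((\xi+\eta\tau)/2)-\wp(\tau/2)}{\wp(1/2)-\wp(\tau/2)}.$$
This is the quotient map of $\R^2$ by the half-turns about the points of $\Z^2$. It sends the points congruent mod $2$ to $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ to $\infty$, $1$, $0$, $\lambda(\tau)$ respectively. We say that a line with direction $(-r,1)$ has {\it slope} $r$.

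Put $\gamma_\tau=\Theta_\tau((0,1]\times\{0\})$ and $\delta_\tau=\Theta_\tau(\{1\}\times[0,1])$. For imaginary $\tau$ these are $\gamma_*$ and $[\lambda(\tau),1]$. So by Proposition \ref{covering}, for every $\tau$ the arc $\gamma_\tau$ is a Klein arc for $\alpha(\tau)$, we have $2\notin\overline D$, and $\delta_\tau$ is direct. Each strip $2k\le\eta\le2k+2$ covers $T$. The boundary points of the strip with even $\xi$ correspond to the missing point $-2$; we call them {\it even points}.

\begin{lemma}\label{noreturn}
Let $1\le|r|\le2$. Consider a segment of slope $r$ which crosses such a strip, avoiding the even points and the lattice points on the middle line. Then none of its lifts to $A$ has both ends on $C$.
\end{lemma}

\begin{proof}
The segment is homotopic to a path in three pieces: a horizontal piece of length $|r|$ along one edge of the strip, a vertical crossing, and a horizontal piece of length $|r|$ along the other edge. The vertical crossing projects to a loop around $\delta_\tau$. Since $\delta_\tau$ is direct, its lifts join $C$ to $C$ and exchange $C'$ with $C''$. Passing an even point exchanges $C$ with $C'$.

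As $|r|\le2$, each horizontal piece passes at most one even point. As $|r|\ge1$, at least one of them passes one. If the first piece does, a lift starting on $C$ moves to $C'$, then to $C''$, and stays there. If only the second does, the lift ends on $C'$.
\end{proof}

Thus a lift to $\Omega_a$ of a line of slope $r$ avoiding $\Z^2$ never leaves a tile by the entrance through which it came in. In particular {\it no such lift is closed}, as one sees by considering a tile of greatest level which it visits.

\subsection{The uniformization}

In the region above all the semicircles with diameters $[k,k+1]$, $k\in\Z$, the function $\lambda$ avoids $\gamma_*$. So $\gamma_*$ is a Klein arc for $\alpha(\tau)$ there, with $2\notin\overline D$. As $\tau$ moves from $iy$ to $iy+2$ within this region, $\lambda(\tau)$ turns once around $0$, and the directness of $[\lambda(\tau),1]$ changes. Lemma \ref{edge} therefore gives
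$$\alpha(\tau+4)=\alpha(\tau),\qquad\alpha(\tau+2)\ne\alpha(\tau).$$
It also shows that $(-1,1)$ lies in the lift $\alpha(2+i\R_+)$ of $(0,1)$. Being closed in $X$, it is the whole lift.

Let $\O$ be the complement in $\HH$ of the closed half-discs with diameters $[4k-1,4k]$ and $[4k,4k+1]$, $k\in\Z$.

\begin{lemma}\label{ford}
If $h\in\mathcal G$ is not a translation, then $h(\O)$ lies in the interiors of the removed half-discs.
\end{lemma}

\begin{proof}
The image under $\Theta_\tau$ of the line $\eta=1/2$ is a closed curve in $T$, so its lifts to $A$ are closed. The parameters $\alpha(\tau)$ and $\alpha(h\tau)$ are equal. After the change of lattice basis given by $h$, the same curve is the image under $\Theta_{h\tau}$ of a line of slope $h(\infty)$. By Lemma \ref{noreturn}, we cannot have $1\le|h(\infty)|\le2$. The same holds when $h$ is followed by a translation in $4\Z$. Hence $h(\infty)\in(-1,1)+4\Z$, and likewise for $h^{-1}(\infty)$.

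Let $c\ne0$ be the lower left entry of $h$, which is even. The points $h^{\pm1}(\infty)$ are non-integers with denominator $|c|$. So the isometric half-discs of $h^{\mp1}$, which have these centres and radius $1/|c|$, lie in the removed half-discs. The map $h$ sends the exterior of its isometric half-disc into the interior of that of $h^{-1}$.
\end{proof}

\begin{teor}\label{unif}
The set $\K\setminus\m$ is the disjoint union of $\I=s(\HH_-)$ and $\alpha(\O)$, whose common frontier in $\K\setminus\m$ is the line $s(i\R_+)$. The map $s$ is injective on $\HH_-$. The map $\alpha$ induces a conformal embedding of $\O/4\Z$, which extends over the cusp $\infty$ with value $1$. Moreover
$$x\circ s=j,\qquad x\circ\alpha=\lambda.$$
\end{teor}

\begin{proof}
By Lemma \ref{ford}, $\alpha$ is injective on $\O/4\Z$. It therefore has a limit at the cusp, and the limit along $i\R_+$ is $1$.

Cut $X$ into cells along $x^{-1}(\R)$. Each cell is mapped conformally onto a half-plane, and is the image under $\alpha$ of a Farey triangle. By Lemma \ref{edge}, $s$ continues across the imaginary axis to the two triangles with vertices $i,\omega',0$ and $i,\omega',\infty$. It maps them onto the two cells adjacent to $(1,2)$. Hence $\alpha$ maps the semicircles on $[0,1]$ and $[-1,0]$ onto the two halves of $L=s(i\R_+)\setminus\{2\}$.

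The set $\I\cap X$ is a union of closed cells with frontier $L$. The connected set $\alpha(\O)$ misses $L$, by Lemma \ref{ford}, and contains $(1,2)$. So it misses $\I$. The union of $\I\cap X$ and $\alpha(\O)$ consists of closed cells, and it contains both cells adjacent to each of its edges. Since $X$ is connected, this union is $X$. Finally, $CR\subset\I$.
\end{proof}

\section{The structure of $\K$ and $\Psi(\K)$}\label{global}

Let $\Lambda:\HH\to\HH\setminus\Tor$ be the solution of $j\circ\Lambda=\lambda$ which maps $i\R_+$ to the circular arc from $i$ to $\omega'$. It is a universal covering. Put $\O_0=\{\tau\in\O:|\Re\tau|<2\}$.

\begin{teor}\label{main}
\begin{enumerate}
\item[(i)] The locus $\K$ is connected. The sets $\K\cup\{1\}$, $(\K\setminus\m)\cup\{1\}$ and $\K^{cut}\setminus\m$ are simply connected domains.
\item[(ii)] The map $\Psi$ has a unique holomorphic extension from $\mathcal D\setminus\m$ to $\K^{cut}\setminus\m$, and its derivative vanishes nowhere. It is given by $\Psi\circ s=\mathrm{id}$ on $\HH_-$ and $\Psi\circ\alpha=\Lambda$ on $\O_0$.
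\item[(iii)] This extension takes every value in $\HH\setminus\Tor$ infinitely often. It takes each torsion value in $\HH_-$ exactly once, and omits the other torsion values.
\item[(iv)] Let $w:\HH\to\D$ be the conformal map with $w(\omega')=0$ and $w(i)<0$. Then $(w\circ\Psi)^3=-\phi^2$, where $\phi$ is single-valued and holomorphic on $(\K\setminus\m)\cup\{1\}$, is real on $(-1,2)$, and has a simple zero at $1$ and no other zeros.
\end{enumerate}
\end{teor}

\begin{proof}
(i) Connectedness is Proposition \ref{conn}. By Theorem \ref{unif}, the properly embedded line $s(i\R_+)$ divides $(\K\setminus\m)\cup\{1\}$ into two simply connected domains. These are the interior of $\I$ and $\alpha(\O)\cup\{1\}$, so the union is simply connected. The same holds for $\K^{cut}\setminus\m$, with $\alpha(\O_0)$ as the second domain.

Let $Y=\widehat\C\setminus(\K\cup\{1\})$. We have just shown that $Y\cup\m$ is connected. The compact sets $Y$ and $\m$ meet only at $7$, so $Y$ is connected.

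(ii) Both formulas define locally injective holomorphic maps. They match along $s(i\R_+)$, by the second paragraph of the proof of Theorem \ref{unif}. The resulting lift of $x$ agrees with the map of \cite{T} on $(2,4)$, and hence on the connected set $\mathcal D\setminus\m$. Uniqueness follows from the identity theorem.

(iii) The deck group of $\Lambda$ is a non-trivial normal subgroup of $\Gamma(2)$, so its limit set is $\R\cup\{\infty\}$. Every fibre of $\Lambda$ therefore has infinitely many points in the half-disc on $(1,2)$, which lies in $\O_0$. Torsion values are taken only on $\I$, where Proposition \ref{innerprop} applies.

(iv) The point $\Lambda(\tau+2)$ is obtained from $\Lambda(\tau)$ by a fixed rotation of order $3$ about $\omega'$. So $(w\circ\Psi)^3$ extends across the cut. Near $a=1$ it is comparable to $\lambda(\tau)\sim16e^{\pi i\tau}$, while $e^{\pi i\tau/2}$ is a local coordinate. Hence it has a double zero at $1$, and by (iii) it has no other zero. By (i), $-(w\circ\Psi)^3$ has a holomorphic square root $\phi$. This is real on $(1,2)$, and so on $(-1,2)$.
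\end{proof}

Part (iv) gives the form of $\Psi$ proposed in the first question of \cite{T}, Section 7.3. By part (iii), the second half of that question has a negative answer.

\begin{remark}
Proposition 4.8 of \cite{T} states that based fundamental domains for $\Gamma$ can approach only certain torsion points, and it would confine the image of $\Psi$ in a way that contradicts (iii). That proposition is incorrect: every $z\in\HH\setminus\Tor$ lies in a based fundamental domain. To see this, join a point of the standard domain to $z$ in $\HH\setminus\Tor$, and extend the projected path to an isotopy of $\widehat\C$ fixing $0,1,\infty$. The lifted isotopy of $\HH$ carries the standard domain to a based domain containing $z$. The proof in \cite{T} classifies paths by their homotopy class in a cylinder in which the cone point of order $2$ is filled in. That class does not determine the lift to $\HH$.
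\end{remark}

\section{The boundary of $\K$}\label{boundary}

Following \cite{T}, we call $b$ a {\it backwards critical $2$-relation} if $-1\in\F_b^n(b)$ for some $n\ge0$, and a {\it backwards critical $3$-relation} if $-1\in\F_b^n(\infty)$. The least such $n$ is the {\it length} of the relation.

\subsection{Limits of Klein curves}

Put $J_\infty(Z)=2-Z$, which is the limit of $J_a$ as $a\to\infty$.

\begin{lemma}\label{density}
Let $b\in\widehat\C\setminus\{1\}$ be a limit of points of $\K$. Then there is a function $d:\widehat\C\to[0,1]$ such that $d+d\circ J_b=1$, and such that the sum of $d$ over any fibre of $Q$, counted with multiplicity, is at most $1$.
\end{lemma}

\begin{proof}
Let $u$ be a weak-$*$ limit of the indicator functions of the discs $D$, along a sequence tending to $b$. Then $u$ has both properties almost everywhere. In a local coordinate $\zeta$ centred at $Z$, let $u_Z(L)$ be the mean of $u$ over $e^{-L}<|\zeta|<1$ with respect to the measure $|\zeta|^{-2}\,d\mathrm{Area}$. Fix a generalized limit at $L=\infty$ which is invariant under all dilations of $L$; one exists because these form an abelian group. Let $d(Z)$ be this limit of $u_Z(L)$.

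Pulling $u$ back by a holomorphic germ of local degree $e$ replaces $u_Z(L)$ by $u_Z(eL)+O(1/L)$. So this density is independent of the coordinate and is preserved by pull-back. It therefore inherits both properties of $u$.
\end{proof}

It follows that $d(1)=d(b)=1/2$, $d(-1)\le1/2$ and $d(\infty)\le1/3$. Moreover {\it $d$ never decreases along an orbit of $\F_b$}, since $d(J_bZ')=1-d(Z')\ge d(Z)$ for $Z'\in Cov_0^Q(Z)$.

\begin{cor}\label{no3}
The locus $\K$ is bounded. No $b\in\overline\K\setminus\{1\}$ is a backwards critical $3$-relation, and for such $b$ the points $1$ and $\infty$ lie in different grand orbits.
\end{cor}

\begin{proof}
If $b=\infty$ then $1/2=d(b)\le1/3$, which is absurd. For finite $b$ we have $\F_b(\infty)=\{J_b(\infty)\}$ and $d(J_b(\infty))\ge2/3>d(-1)$, so there is no $3$-relation. Since $J_b$ fixes $1$ and $Cov_0^Q$ fixes $\infty$, a word taking $1$ to $\infty$ reduces to a power of $\F_b$. This is impossible because $d(1)>d(\infty)$.
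\end{proof}

If $|x(a)|\le2$, then $\pi_a$ is unbranched over $j(\{\Im z>2\})$. So $j$ has univalent lifts $\beta:\{\Im z>2\}\to\Omega_a$ which map a smaller horodisc onto a sepal. We call these {\it sepal maps}.

\begin{lemma}\label{sepal}
Let $a_k\to b\in\C\setminus\{1\}$, and let $\beta_k$ be sepal maps for $a_k$. Then $\beta_k(z)\to1$ as $\Im z\to\infty$, uniformly in $k$.
\end{lemma}

\begin{proof}
Let $N$ be any small disc about $1$. For large $k$ we have $|g_{a_k}^{\pm1}(Z)-Z|\ge c>0$ on $\partial N$. Since $\beta_k$ omits $1$ and $\infty$, Koebe's theorems give an absolute constant $c_1$ with
$$|\beta_k(z+1)-\beta_k(z)|\le c_1|\beta_k(z)-1|/\Im z\qquad(\Im z\ge4).$$
Descend from $\infty$ along a vertical line. Until $\beta_k(z)$ leaves $\overline N$ we have $\beta_k(z+1)=g_{a_k}^{\pm1}(\beta_k(z))$. So $\beta_k(z)$ cannot reach $\partial N$ while $\Im z$ exceeds a bound independent of $k$.
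\end{proof}

\subsection{The natural boundary}

\begin{teor}\label{natural}
The set $CR$ accumulates only on $\m$. No branch of $\Psi$ extends meromorphically across any point of $\partial\K\setminus\{1,7\}$.
\end{teor}

\begin{proof}
Let distinct points $a_k\in CR$ tend to $b\ne7$. Then $b\ne1,\infty$, by Theorem \ref{unif} and Corollary \ref{no3}. The maps $\beta_{a_k}$ are univalent on the interior of $\T\cup\sigma\T$ and continue as sepal maps. They omit $1$ and $-2$, and send $\omega$ to $\infty$ and $i$ to $a_k$. So a subsequence converges to a non-constant map $\beta$, with $\beta\circ\sigma=J_b\circ\beta$.

By Lemma \ref{sepal}, for large $\Im z$ the point $\beta(z)$ is near $1$ and $\beta(z+1)=g_b(\beta(z))$. Hence $\beta$ is asymptotic to an inverse Fatou coordinate, and $\beta(iy)\to1$ transversally as $y\to\infty$. The maps $Q\circ\beta_{a_k}$ are univalent on the open quadrilateral with vertices $0,\omega,\infty,\omega'$, and so is their limit. Thus $\beta(i\R_+)\cup\{1\}$ is a Klein curve, and $b\in\K$. As $CR$ has no accumulation point in $\K\setminus\m$, we get $b\in\m$.

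Now let $N$ be a disc which meets $\partial\K$ and avoids $\m\cup\{1\}$. Suppose that a branch of $\Psi$ on a component $W$ of $N\cap\K$ extends meromorphically to $N$. Let $N'$ be the component of $\Psi^{-1}(\HH)$ containing $W$.

Suppose that $b\in N'\cap\partial W$ and $\Psi(b)\notin\Tor$. By Proposition \ref{covering}, the section of $x$ through a nearby point of $W$ is defined near $j(\Psi(b))$. It inverts $j\circ\Psi$ near $b$, so $b\in X$, which is absurd. Hence $N'\setminus W$ is discrete. The complement of $\K\cup\{1\}$ has no isolated points, so $N'=W$.

As $W\neq N$, there is a point of $N\cap\partial W$ at which $\Psi$ is real and locally injective. Arbitrarily near it, $\Psi$ takes torsion values on $W$. So $CR$ accumulates outside $\m$, a contradiction.
\end{proof}

\subsection{Critical relations on $\partial\K$}

As in \cite{T}, we call $\F_b$ {\it discrete} if some non-empty open set is disjoint from its images under all non-trivial reduced words in $J_b$ and $Cov_0^Q$.

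\begin{teor}\label{landing}
Let $r=p/q$ be in lowest terms, with $p$ even, $q=2m+1>0$ and $1<|r|\le2$. Then the ray $\alpha(r+it)$ converges as $t\to0$ to a point $a(r)\in\partial\K$. This point is a backwards critical $2$-relation of length exactly $m$, and $\F_{a(r)}$ is discrete.
\end{teor}

\begin{proof}
Write $\tau=r+it$ and $a=\alpha(\tau)$, and use the Klein arc $\gamma_\tau$.

{\it Step 1: the ray lands.} Let $\delta$ be the image under $\Theta_\tau$ of the segment from $(1-p,q)$ to $(1,0)$. It joins $x(a)$ to $1$ and crosses $\gamma_\tau$ exactly $m$ times. Its first piece is homotopic to $\delta_\tau$, reversed, followed by a path along $\partial T$ past exactly one even point. The two lifts of $\delta_\tau$ from $-1$ end on $C'$ and $C''$, so one lift of this first piece from $-1$ ends on $C$. By Lemma \ref{noreturn} this lift continues through $m$ tiles in $D$ of increasing level. It ends at a point $y\in\F_a^m(a)$.

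Consider the open strip around the segment which is bounded by the two nearest parallel lattice lines. Give it a conformal coordinate $w$ in which the segment is $[0,1]$. It becomes $\{|\Im w|<H\}$, where $H=\Im\tau/|q\tau-p|^2\to\infty$. On it $\Theta_\tau$ omits $0$ and $\infty$, and sends the even integers to $x(a)$ and the odd integers to $1$, with local degree $2$. Over these two values $\pi$ has local degree at most $2$. So $\Theta_\tau$ lifts to a holomorphic map $\kappa$ from the strip to $\Omega_a$, with $\kappa(0)=-1$ and $\kappa(1)=y$.

The map $\kappa$ omits $1$, $-2$ and $\infty$, so $y\to-1$ by the Schwarz lemma. Every accumulation point $b$ of the ray therefore satisfies $-1\in\F_b^m(b)$; note that $b\neq1,\infty$. This algebraic condition fails throughout $\K$, where forward orbits of $a$ stay in $\overline D$. So it has finitely many solutions. The accumulation set is connected, so it is a single point $b=a(r)\in\partial\K$.

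{\it Step 2: $\kappa$ is univalent.} Otherwise $\kappa$ would be invariant under a non-trivial element of the group generated by $w\mapsto-w$ and $w\mapsto2-w$. By Lemma \ref{noreturn}, each of the lines $\Im w=\pm\varepsilon$ meets $\kappa^{-1}(A)$ in a single bounded interval, which passes near $0$. So this element must be $w\mapsto-w$. But $\pi$ has local degree $2$ at $-1$, so $\kappa'(0)\ne0$, a contradiction.

{\it Step 3: the length is $m$.} Let $d$ be as in Lemma \ref{density}. Call a step $Z\to Z_1$ of $\F_b$ {\it tight} if $d(Z)=d(Z_1)=1/2$. The third point of the fibre of $Q$ through $Z$ and $J_b(Z_1)$ then has density $0$. Hence at most one tight step starts from any point, and it is given by a conformal branch which persists for nearby parameters.

Every orbit from $b$ to $-1$ is tight, by monotonicity of $d$. Let $b=Z_0,\dots,Z_n=-1$ be the shortest one. It continues tightly through $J_b(Z_n),\dots,J_b(Z_0)=b$, and by minimality of $n$ its period is exactly $2n+1$. So $m=n+k(2n+1)$ for some $k\ge0$.

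For $a$ near $b$, let $W$ be the branch of $\F_a^n$ along $Z_0,\dots,Z_n$, and let $y_0=W(a)$. Let $\iota$ be the local covering involution of $Q$ at $-1$. Let $\iota_0=W\circ J\circ W^{-1}$, an involution fixing $y_0$. The return map of the cycle near $-1$ is $\iota_0\circ\iota$. Hence $y=(\iota_0\circ\iota)^k(y_0)$, and
$$y+1=(2k+1+o(1))(y_0+1).$$
By Step 2 and Koebe's theorem, $(\kappa(w)+1)/(y+1)\to w$ locally uniformly. Therefore $y_0=\kappa(w_0)$ with $w_0\to1/(2k+1)$. But $\pi(y_0)=1$, so $w_0$ is an odd integer. Thus $k=0$.

{\it Step 4: discreteness.} The image of the strip, minus $\delta$, is an annulus of large modulus separating $\delta$ from $\{0,\infty\}$. So $\delta$ shrinks to the point $1$. The segment from $(0,0)$ to $(-p,q)$ projects to an arc from $\infty$ to $0$ disjoint from $\delta$. For small $t$ this arc is therefore isotopic to the negative real axis in the complement of $\delta$. One of its lifts starts in a sepal and ends at a point of level at most $m$.

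Let $Y$ be the union of $\{\Im z>2\}$ with a thin neighbourhood of the vertical ray from $\omega$. Then $j$ lifts to a map $\beta_t:Y\to\Omega_a$ which extends a sepal map, and such that $\beta_t(\omega)$ is a point of level at most $m$ in the grand orbit of $\infty$. These maps omit $\pm1$ and $-2$, so some sequence of them converges as $t\to0$ to a map $\beta$. If $\beta$ were constant, it would equal $1$ by Lemma \ref{sepal}. Then $1$ would lie in the grand orbit of $\infty$ under $\F_b$, contrary to Corollary \ref{no3}. So $\beta$ is not constant.

Let $B\subset\{\Im z>2\}$ be a disc on which $j$ is injective. Suppose that a non-trivial reduced word took a point of $\beta(B)$ into $\beta(B)$. Branches of words are open maps, so the same would happen for $\beta_t(B)$ at nearby parameters in the sequence. Since $\pi$ is injective on $\beta_t(B)$, the word would have a fixed point there. This contradicts fact (a) of Section \ref{prelim}.
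\end{proof}

Landing points with different denominators are distinct, so every interval of slopes in $(1,2)$ gives infinitely many points of $\partial\K$. We have $\alpha(-\bar\tau)=\overline{\alpha(\tau)}$, and $\alpha$ is injective on $\O_0$. So $a(-r)=\overline{a(r)}$, and $\Im a(r)\geq0$ for $r>0$.

\begin{cor}
For $n\ge1$, the parameter $a_n=a(2n/(2n-1))\in\partial\K$ is a backwards critical $2$-relation of length $n-1$, and $\F_{a_n}$ is discrete. Along its ray $\Psi$ tends to $i/(ni+1)$, where for $n=1$ we use the values on the upper side of the cut. We have $a_1=-1$ and $a_2=(-9+i\sqrt{23})/2$.
\end{cor}

\begin{proof}
The Farey triangles at $\tau=1$ have successive vertices $0,\infty,2,3/2,4/3,\dots$. The map $\Lambda$ sends them to the modular triangles at $z=0$, with successive vertices $i,\omega',i/(i+1),\dots$. This gives the limit of $\Psi$. The relation $-1\in\F_a(a)$ reads $(a^2-1)(a^2+9a+26)=0$, which gives $a_2$.
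\end{proof}

The limit $i/(ni+1)$ is the point denoted $(\sigma\rho)^n(i)$ in \cite{T}, and $a_2$ is the parameter studied by Bullett and Curtis \cite{BC}.

\subsection{What remains open}\label{open}

Of Conjecture 7.1 of \cite{T}, the last corollary proves the critical relation, the discreteness, and the limit of $\Psi$ along a ray. We have not constructed the pinched fundamental domains for $\F_{a_n}$, nor shown that $\F_{a_n}$ is conjugate to the pinched topological model described there. The techniques of Bullett and Ha\"issinsky \cite{BH} may be relevant to both.

The slopes in Theorem \ref{landing} are dense in $\{1\le|r|\le2\}$, but we have not shown that the landing points are dense in $\partial\K\setminus\{1\}$, or that this set is a Jordan curve. The corresponding statements for Kleinian groups are theorems of McMullen \cite{McM} and Minsky \cite{Min}.

\end{document}
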